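\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\mathfrak n}

\begin{document}

\title[The Mordell--Lang property for rings of endomorphisms]
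{The Mordell--Lang property for rings of endomorphisms of semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghioca, Tucker and Zieve gave three sufficient conditions for an orbit of commuting endomorphisms of a semiabelian variety to meet a subvariety in the manner of the Mordell--Lang conjecture. We replace them by one condition, on a commutative ring of endomorphisms, a subvariety and a point, which is necessary and sufficient for this property to hold for all tuples in the ring. Explicit classifications follow. For instance, the property always holds on an abelian variety if and only if each simple factor occurs at most twice, and those which occur twice have finite automorphism group. We also determine the semiabelian varieties on which the property holds when translations are allowed.
\end{abstract}

\maketitle

\section{Introduction}

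A semiabelian variety is an extension of an abelian variety by a torus. Its subvarieties meet finitely generated subgroups in a very rigid way. This is the Mordell--Lang conjecture, which is a theorem of Laurent \cite{La} for tori, of Faltings \cite{Fa} for abelian varieties, and of Vojta \cite{Vo} in general.

\begin{thm}\label{ML}
If $V$ is a closed subvariety of a complex semiabelian variety $G$, and $\Gamma\subset G(\bC)$ is a finitely generated subgroup, then $V\cap\Gamma$ is a finite union of cosets of subgroups of\/ $\Gamma$.
\end{thm}

Ghioca, Tucker and Zieve \cite{GTZ} studied a dynamical version of this statement. Given commuting self-maps $\Phi_1,\dots,\Phi_r$ of $G$ and a point $\alpha$, write $\Phi^n=\Phi_1^{n_1}\cdots\Phi_r^{n_r}$ and consider the \emph{return set}
\[
E=\{n\in\N^r:\Phi^n(\alpha)\in V\}.
\]
Let $\CC$ be the class of finite unions of sets $u+(H\cap\N^r)$, where $u\in\N^r$ and $H$ is a subgroup of $\Z^r$.

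\begin{question}\label{Q}
When does $E$ belong to $\CC$?
\end{question}

Their main result \cite[Theorem~1.3]{GTZ} is that $E\in\CC$ when the $\Phi_i$ are algebraic group endomorphisms and one of the following holds: the Jacobians of the $\Phi_i$ are diagonalizable; $V$ is a connected one-dimensional subgroup; or $G$ is at most the square of a one-dimensional group. They also treated simple $G$, and gave counterexamples on $\Gm^3$. The case $r=1$ is in \cite{GT}. Later, Ghioca and Nguyen \cite{GN} handled intersections of orbits of maps with no root of unity as an eigenvalue. Scanlon and Yasufuku \cite{SY} showed that the solution set of any polynomial-exponential system with algebraic integer data is a return set on a torus. See \cite{Zh} for recent questions of this type.

We will give a necessary and sufficient condition which contains all three cases of \cite{GTZ}. Let $R$ be a commutative subring of $\End(G)$, let $\cA=R\otimes\Q$, and let $\pi(z)$ denote the semisimple part of $z\in\cA$. A \emph{subalgebra} of $\cA$ is a subspace closed under multiplication; it need not contain $1$. For a subspace $F\subset\cA$ we let $F^+$ be the subalgebra it generates. For $P\in G(\bC)$ we let $[FP]$ be the identity component of the Zariski closure of $\{f(P):f\in F\cap R\}$.

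\begin{defi}\label{elem}
Let $F\subset\cA$ be a subspace such that $S=\pi(F)$ is a subalgebra. An idempotent $e\in S\otimes\Qb$ is \emph{admissible} for $F$ if every $t\in1+S\otimes\Qb$ with $et=0$ is the semisimple part of some $z\in1+F\otimes\Qb$ with $ez=0$. We call $F$ \emph{elementary} if either
\begin{enumerate}
\item[(I)] $S$ is a field which is neither $\Q$ nor a CM field; or
\item[(II)] $S\otimes\Qb$ is generated by the Galois conjugates of one admissible idempotent.
\end{enumerate}
\end{defi}

Here imaginary quadratic fields count as CM fields. Every space of nilpotent elements is elementary (take $e=0$). So is $\Q(e+\nu)$, if $e\in\cA$ is idempotent, $\nu$ is nilpotent and $e\nu=0$.

\begin{thm}\label{main}
Let $G$ be a complex semiabelian variety, $V\subset G$ a closed subvariety, $\alpha\in G(\bC)$, and $R$ a commutative subring of\/ $\End(G)$. The following are equivalent.
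\begin{enumerate}
\item[(i)] $E\in\CC$ for all $r$ and all\/ $\Phi_1,\dots,\Phi_r\in R$.
\item[(ii)] If $P\in R\alpha$, if $F\subset R\otimes\Q$ is elementary, and if $P+[FP]\subset V$, then $P+[F^+P]\subset V$.
\end{enumerate}
\end{thm}

From this we obtain the sharp form of each hypothesis of \cite{GTZ}. Let $X$ be a simple semiabelian variety, that is, $\Gm$ or a simple abelian variety. If $X=\Gm$, let $G_X$ be the maximal torus of $G$. Otherwise let $G_X$ be the $X$-isotypic part of the abelian quotient of $G$. Thus $G_X$ is isogenous to a power of $X$, and we call the exponent $\mu_X(G)$ the \emph{multiplicity} of $X$ in $G$.

\begin{thm}\label{rings}
A commutative subring $R\subset\End(G)$ satisfies {\rm(i)} for all $V$ and $\alpha$ if and only if, for each $X$, its image $R_X\subset\End(G_X)$ is reduced or has both of the following properties:
\begin{enumerate}
\item[(a)] $R_X\otimes\Q$ is local, and its residue field is $\Q$ or imaginary quadratic;
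\item[(b)] for each nilpotent $\nu\in R_X$, every semiabelian subvariety of $\nu(G_X)$ is stable under $R_X$.
\end{enumerate}
\end{thm}

The hypothesis of diagonalizable Jacobians is the case where $\Z[\Phi_1,\dots,\Phi_r]$ is reduced.

By a \emph{coset} in $G$ we mean a translate $\beta+H$ of a semiabelian subvariety. Let $\widetilde H$ be the smallest semiabelian subvariety containing $H$ and a nonzero multiple of $\beta$. We call the coset \emph{tame} if, for each $X$, at least one of the following holds:
\begin{enumerate}
\item[(T1)] $\mu_X(H)=0$ or $\mu_X(H)=\mu_X(G)$;
\item[(T2)] $\mu_X(\widetilde H)=1$;
\item[(T3)] $\mu_X(G)=2$ and the group $\Aut(X)=\End(X)^\times$ is finite.
\end{enumerate}
For example, a one-dimensional subgroup is tame. We say that $G$ is \emph{split} if it is isogenous to the product of a torus and an abelian variety.

\begin{thm}\label{subvar}
If every maximal coset contained in $V$ is tame, then $E\in\CC$ for all $\alpha$ and all commuting $\Phi_1,\dots,\Phi_r\in\End(G)$. The converse holds if $G$ is split.
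\end{thm}

\begin{cor}\label{groups}
Suppose that $\mu_X(G)\le2$ for all $X$, and that $\Aut(X)$ is finite whenever $\mu_X(G)=2$. Then $E\in\CC$ for all $V$, all $\alpha$ and all commuting $\Phi_1,\dots,\Phi_r\in\End(G)$. The converse holds if $G$ is split.
\end{cor}

In particular, in dimension at most three the only exceptions are $\Gm^3$ and the varieties isogenous to the cube of an elliptic curve. When $G$ is not split, the exact answers are given by Theorems~\ref{main} and~\ref{rings}, applied to the commutative subrings of $\End(G)$.

Question~\ref{Q} was posed in \cite{GTZ} for all regular self-maps, which need not fix the origin. We can also say on which $G$ that version always has a positive answer.

\begin{thm}\label{affine}
We have $E\in\CC$ for all $V$, all $\alpha$ and all commuting regular self-maps of $G$ if and only if, for each $X$ with $G_X\ne0$, the image of\/ $\End(G)\otimes\Q$ in $\End(G_X)\otimes\Q$ is a division algebra. For split $G$, this means that all multiplicities are at most one.
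\end{thm}

These theorems treat all tuples in a ring at once. We do not classify individual tuples, which may behave better than the ring they generate, as the case $r=1$ shows. For given $\Phi_i$, $V$ and $\alpha$, no algorithm can answer Question~\ref{Q}. Indeed, for an integer polynomial $f$, the construction of \cite{SY} realizes $\{(n,a,b):f(n)=0,\ b=a^2\}$ as a return set. This set lies in $\CC$ only when it is empty, so Matiyasevich's theorem \cite{Ma} applies.

We now outline the proof of Theorem~\ref{main}. Theorem~\ref{ML} turns the problem into one about a multiplicative semigroup meeting finitely many affine subspaces of $\cA$. Thus we work over $\Q$, instead of passing to the $p$-adic tangent space as in \cite{GTZ}. For necessity, we fill up $1+F$ with elements of a finitely generated semigroup, using units in case (I) and $p$-units in case (II). For sufficiency, we cover the returns by multiplicative translates of sets $1+A$, with $A$ a subalgebra. Such families go back to Schmidt's work on norm form equations \cite{Sc} (see also \cite{EG}), where there are no nilpotents. The new point is that unipotent parts have bounded denominators, so that any $p$-adic gap between eigenvalues produces an admissible idempotent. To see this we use the Subspace Theorem, in the way Evertse \cite{Ev} used it to limit cancellation in sums of $S$-units.

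Section~\ref{semi} collects facts on semigroups and affine subspaces, and Section~\ref{red} translates the geometry into linear algebra. The two arithmetic propositions are in Section~\ref{padic}. We prove the theorems in Section~\ref{proofs}, and give examples in Section~\ref{examples}.

\begin{notation}
Subvarieties are closed and may be reducible. Subrings and multiplicative semigroups contain $1$, and $0\in\N$. We write $\End(G)$ for the ring of algebraic group endomorphisms, which is a free $\Z$-module of finite rank.

The nilradical of $\cA$ is $\nn$, so $\pi$ is a ring homomorphism with kernel $\nn$. A subalgebra contains the semisimple parts of its elements. We fix a Galois number field $k$ which splits $\pi(\cA)$, and a subscript $k$ denotes extension of scalars. In Definition~\ref{elem} one may replace $\Qb$ by $k$.
\end{notation}

\section{Semigroups and affine subspaces}\label{semi}

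By \cite[Section~2]{GTZ}, the class $\CC$ is closed under finite unions, finite intersections, and fixing the value of a coordinate. It contains $(u+H)\cap\N^r$ for every $u\in\Z^r$. An infinite member of $\CC$ contains an infinite arithmetic progression.

Given $a,b\ge1$, we can write $\N^r$ as a finite union of \emph{boxes} $u+b\N^J$, where $J\subset\{1,\dots,r\}$ and $u_i\ge a$ for $i\in J$. A set $E$ lies in $\CC$ if each set $\{n\in\N^J:u+bn\in E\}$ does. If the $\Phi_i$ are commuting self-maps of a finite set, then $\Phi_i^{a+b}=\Phi_i^a$ for suitable $a,b$, with $a$ as large as we like. Then $\Phi^n$ is constant on each box.

We call an affine subspace a \emph{flat}. A subset of a flat $Y$ is \emph{dense} in $Y$ if it is not covered by finitely many proper flats of $Y$. This is density for the linear Zariski topology of Bell and Smertnig \cite{BS}. By induction on dimension, every subset of $\cA$ is a finite union of sets which are dense in their affine spans.

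\begin{lemma}\label{span}
\begin{enumerate}
\item[(a)] If $A\subset\cA$ is a subalgebra, the invertible elements of $1+A$ form a group. In particular, if $x\in\cA^\times$ and $1\in x(1+A)$, then $x(1+A)=1+A$.
\item[(b)] The affine span of a multiplicative semigroup $M\subset\cA^\times$ is $1+A$ for some subalgebra $A$.
\item[(c)] If moreover $M\subset1+mR$ with $m\ge3$, then $M$ is dense in $1+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $1+a$ is invertible with $a\in A$, then multiplication by $1+a$ is bijective on $A$. Solving $(1+a)a'=-a$ gives the inverse $1+a'$, which proves (a). Part (b) follows from $(x-1)(y-1)=(xy-1)-(x-1)-(y-1)$.

For (c), the Zariski closure of $M$ in $(\cA\otimes\bC)^\times$ is an algebraic subgroup. A character of finite order of this subgroup is a monomial in the eigenvalues. Its values on $M$ are therefore roots of unity congruent to $1$ modulo $m$, so they equal $1$. Thus the subgroup is connected, hence irreducible.
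\end{proof}

\begin{lemma}\label{toric}
Let $F\subset\cA$ be a subspace. If a subset of a finitely generated group $\Gamma\subset\cA^\times$ is dense in $1+F$, then $\pi(F)$ is a subalgebra.
\end{lemma}

\begin{proof}
The set $\pi(\Gamma)\cap(1+\pi(F))$ is dense in $1+\pi(F)$. By Theorem~\ref{ML} for the torus $(\pi(\cA)\otimes\bC)^\times$, it is a finite union of cosets of subgroups. One of these has affine span $1+\pi(F)$. Now apply Lemma~\ref{span}(b) and (a).
\end{proof}

\section{Some reductions}\label{red}

\subsection{From subvarieties to flats}
Let $\Sigma=\{f\in R:f(\alpha)\in V\}$. By Theorem~\ref{ML} for the group $R\alpha$, the set $\Sigma$ is a finite union of cosets $x_i+\Lambda_i$ of additive subgroups of $R$. Fix $m\ge3$ such that $\Q\Lambda_i\cap mR\subset\Lambda_i$ for all $i$. For each residue class $c$ of $R$ modulo $mR$, let $Z_c$ be the union of those flats $x_i+\Q\Lambda_i$ for which $x_i+\Lambda_i$ meets $c$. Our choice of $m$ gives
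\begin{equation}\label{class}
\Sigma\cap c=Z_c\cap c .
\end{equation}

\begin{lemma}\label{linear}
Condition {\rm(ii)} of Theorem~\ref{main} is equivalent to the following.
\begin{enumerate}
\item[(ii$'$)] For each class $c$, each $x\in c$ and each elementary $F$, if $x(1+F)\subset Z_c$ then $x(1+F^+)\subset Z_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in c$ and $P=x(\alpha)$, and let $F$ be any subspace. For a sufficiently divisible multiple $q$ of $m$, the group $(F\cap qR)P$ is a Zariski dense subgroup of $[FP]$. So $P+[FP]\subset V$ if and only if $x(1+(F\cap qR))\subset\Sigma$. By \eqref{class} and the density of a lattice in its span, this holds if and only if $x(1+F)\subset Z_c$.
\end{proof}

\subsection{Isotypic parts}
For a simple $X$, put $D=\End(X)\otimes\Q$ and $L_X(G)=\Hom(X,G_X)\otimes\Q$. This is a right vector space of dimension $\mu_X(G)$ over the division algebra $D$, and its endomorphism ring is $\End(G_X)\otimes\Q$.

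The functors $L_X$ are exact on semiabelian varieties up to isogeny. A homomorphism killed by all of them is zero: it kills the maximal torus and has image in the maximal torus, so it factors through a map from an abelian variety to a torus. Hence, for semiabelian subvarieties $B,H\subset G$, we have $B\subset H$ if and only if $L_X(B)\subset L_X(H)$ for all $X$.

Every subspace of $L_X(G)$ equals $L_X(B)$ for some $B$: take a subtorus, or the preimage of a subvariety of the abelian quotient. Write $[P]$ for the identity component of the Zariski closure of $\Z P$. Since $\bC$ is uncountable, every $B$ equals $[P]$ for some $P\in B$. Finally, $[FP]$ is the sum of the $f([P])$ with $f\in F\cap R$. Therefore
\begin{equation}\label{iso}
L_X([FP])=F\cdot L_X([P]),
\end{equation}
where such products always denote linear spans.

\section{The $p$-adic arguments}\label{padic}

\subsection{Filling an elementary subspace}

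\begin{prop}\label{fill}
Let $F$ be elementary and let $m\ge3$. There is a finitely generated semigroup $M\subset\cA^\times\cap(1+mR)$ such that $M\cap(1+F)$ is dense in $1+F$.
\end{prop}

\begin{proof}
Put $S=\pi(F)$, $I=F\cap\nn$ and $N=\nn\cap mR$. Choose a linear map $\sigma\colon S\to\nn$ with $s+\sigma(s)\in F$ for all $s$. Let $\OO$ be the maximal order of $\pi(\cA)$, and let $\OO_S=\OO\cap S$. Fix $q\ge1$ with $q\OO\subset mR$ and $\sigma(q\OO_S)\subset N$.

It suffices to find a finitely generated semigroup $M_0\subset\cA^\times\cap(1+q\OO_S)$, with affine span $1+S$, such that
\begin{equation}\label{lift}
\sigma(t-1)\in I+tN\qquad\text{for all }t\in M_0 .
\end{equation}
Indeed, $1+N$ is a finitely generated group, as one sees by filtering by powers of $\nn$. Take $M=M_0(1+N)$. By \eqref{lift}, the set $t(1+N)$ meets the fiber of $1+F$ over $t$ in a coset of a full lattice in $I$, which is dense in that fiber. Since $M_0$ is dense in $1+S$ by Lemma~\ref{span}(c), the set $M\cap(1+F)$ is dense in $1+F$.

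\textbf{Case (I).} Let $M_0$ be the group of units of $\OO$ lying in $1+q\OO_S$. It corresponds to a subgroup of finite index in $\OO_S^\times$, which is infinite. Its affine span is $1+A$, where $A$ is a subfield of $S$ with the same unit rank as $S$. As $S$ is not a CM field, $A=S$. For $t\in M_0$ we have $tN=N$, so \eqref{lift} holds.

\textbf{Case (II).} Let $e$ be the given admissible idempotent. If $e=0$, take $M_0=\{1\}$. Otherwise, admissibility provides an affine map
\[
\rho\colon\{t\in1+S_k:et=0\}\longrightarrow(1-e)\nn_k
\qquad\text{with}\qquad t+\rho(t)\in1+F_k .
\]
Choose a prime $p\nmid q$ which splits completely in $k$, and an embedding $k\subset\Q_p$. Taking $p$ large, we may assume that $\rho$ sends $p$-integral points into $N_p=N\otimes\Z_p$. Note that $N_p$ is a module over $\OO\otimes\Z_p$.

The algebra $S\otimes\Q_p$ is a product of copies of $\Q_p$. By finiteness of class groups, there is an invertible $t_0\in1+\OO_S$, which is a unit away from $p$, whose coordinates have one and the same positive valuation on $e$ and are units on $1-e$. Replacing it by a power, we get $t_0\in1+q\OO_S$. Let $M_0$ consist of the powers of $t_0$. The eigenvalues of $t_0$ on $e$ differ from $1$ and from its eigenvalues on $1-e$. So $e$ is a polynomial in $t_0-1$ without constant term. The subalgebra generated by $t_0-1$ is defined over $\Q$, so over $k$ it contains all conjugates of $e$. Hence it equals $S$.

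Condition \eqref{lift} asks for membership in a lattice of $\nn/I$, so it can be checked one prime at a time. At a prime $\ell\ne p$, the element $t$ is a unit of $R\otimes\Z_\ell$, and the condition holds because $\sigma(t-1)\in N$. At $p$, let $b$ be the valuation of $t$ on $e$, and put
\[
z=t+\rho\bigl((1-e)t\bigr)+\sigma(et)\in1+F\otimes\Q_p .
\]
The second term lies in $(1-e)N_p\subset tN_p$, and the third lies in $p^bN_p\subset tN_p$. Since $z-t\equiv\sigma(t-1)$ modulo $I\otimes\Q_p$, the condition holds at $p$ as well.
\end{proof}

\subsection{Gaps between eigenvalues}
We normalize the absolute values of $k$ so that the product formula holds, and we write $h$ for the logarithmic height. We use the Subspace Theorem of Schmidt and Schlickewei in the following form \cite[Section~7.2]{BG}. Let $\cP$ be a finite set of places containing the archimedean ones, and let $\delta>0$. For each $w\in\cP$, let $\ell_{w,1},\dots,\ell_{w,n}$ be independent linear forms over $k$ in $n$ variables. Then the nonzero $\cP$-integral vectors $x$ with
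\[
\prod_{w\in\cP}\prod_i|\ell_{w,i}(x)|_w<\exp(-\delta h(x))
\]
lie in finitely many proper subspaces of $k^n$.

\begin{prop}\label{gap}
Let $F\subset\cA$ be a subspace such that $S=\pi(F)$ is a subalgebra. Let $\Omega\subset1+F$ be contained in a finitely generated group $\Gamma\subset\cA^\times$. Assume that $\pi(\Omega)$ is dense in $1+S$, and that for some $x\in\cA^\times$ all elements of $x\Omega$ are integral over $\Z$. Put
\[
A=\{s\in S:s(1+F)\subset F\}.
\]
Suppose that $A$ contains each field in $S$ which is neither $\Q$ nor CM, and that $A_k$ contains each idempotent admissible for $F$. Then $A=S$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be the primitive idempotents of $S_k$. Write $t\in1+S_k$ as $1+\sum(t_j-1)e_j$, and set $t_0=1$. The space $A$ is a subalgebra. So $A_k$ has a basis of idempotents $f_b=\sum_{j\in B_b}e_j$, for $1\le b\le a$, with disjoint sets $B_b$. Let $B_0$ consist of the remaining indices together with $0$, and put $f_0=1-\sum_{b\ge1}f_b$. We call $B_0,\dots,B_a$ \emph{blocks}, and write $i\sim j$ for indices in the same block. Then $t\in1+A_k$ if and only if $t_i=t_j$ whenever $i\sim j$.

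Suppose that $A\ne S$, so that some block has at least two elements. There are countably many flats in $1+S$. So we can choose a sequence of points $z\in\Omega$ such that each proper flat of $1+S$, and hence of $1+S_k$, contains only finitely many terms of the sequence $t=\pi(z)$. By Northcott's theorem,
\[
T=\max_{i\sim j}h(t_i/t_j)
\]
tends to infinity along the sequence. Let $\cP$ be a finite set of places, containing the archimedean ones, outside which all eigenvalues of elements of $\Gamma$ are units.

\textbf{Step 1: there is a gap at a finite place.}
Let $y\in\pi(\Gamma)\cap(1+S)$ be such that the ratios $y_i/y_j$ with $i\sim j$ are all algebraic units. We claim that they are roots of unity. Put $q=d!$. Define $\tau\in1+A_k$ by giving it the coordinate $\prod_{i\in B_b}y_i^{q/|B_b|}$ on the block $B_b$, for $b\ge1$. It is Galois invariant, so $\tau\in1+A$. All coordinates of $y^q/\tau\in1+S$ are units.

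Now $S$ is a product of number fields. In $\Q$ or an imaginary quadratic field, all units have finite order. In any other CM field, each unit has a power in the maximal real subfield, which is neither $\Q$ nor CM. Our hypothesis on fields therefore shows that a power of $y^q/\tau$ lies in $1+A$. So does a power of $y$, which proves the claim.

It follows that, on the group $\pi(\Gamma)\cap(1+S)$, each homomorphism $y\mapsto\log|y_i/y_j|_w$ with $i\sim j$ and $w\in\cP$ is a real linear combination of the homomorphisms $\ord_v(y_{i'}/y_{j'})$ with $i'\sim j'$ and $v\in\cP$ finite. Hence $T$ is at most a constant times the largest of the numbers $|\ord_v(t_{i'}/t_{j'})|$.

Pass to a subsequence, and split a suitable block at its largest gap. We obtain a finite place $v\in\cP$, a number $\eta>0$, and a partition of one block $B=B_b$ into nonempty sets $B'$ and $B''$, such that
\begin{equation}\label{gapineq}
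|t_j|_v\le\exp(-\eta T)\,|t_i|_v\qquad(i\in B',\ j\in B'').
\end{equation}
The integrality assumption bounds each $|t_i|_v$ from above, so $0\notin B''$. Thus $e=\sum_{j\in B''}e_j$ is an idempotent of $S_k$ which does not lie in $A_k$. We will reach a contradiction by showing that it is admissible.

\textbf{Step 2: $e$ is admissible.}
Suppose not. Then there is $t^*\in1+S_k$ with $et^*=0$ such that $t^*+(1-e)\nn_k$ is disjoint from $1+F_k$.

By the definition of $A$, the flat $1+F_k$ is the direct sum of the flats $f_l(1+F_k)$ for $0\le l\le a$, and those with $l\ge1$ are linear subspaces. For $l\ne b$ we have $f_l(1-e)=f_l$, so $f_l(1+F_k)$ does meet $f_l(t^*+(1-e)\nn_k)$. Hence these two flats are disjoint for $l=b$. So there is an affine function $\lambda$ on $f_b\cA_k$, linear if $b\ge1$, which is $0$ on $f_b(1+F_k)$ and $1$ on $f_b(t^*+(1-e)\nn_k)$. Its linear part $\lambda_0$ kills $f_b(1-e)\nn_k$. For $y\in1+S_k$ we can write $\lambda(f_by)=\sum_{j\in B}c_jy_j$. Taking $y=t^*$ shows that $c_{i_0}\ne0$ for some $i_0\in B'$.

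Write the points of our sequence as $z=tu$ with $u$ unipotent. The equation $\lambda(f_bz)=0$ reads
\[
\sum_{j\in B}c_jt_j+\sum_{j\in B''}t_j\,\lambda_0\bigl(e_j(u-1)\bigr)=0 .
\]
The elements $u$ lie in a finitely generated group of commuting unipotents. So they lie in a finitely generated $\Z$-module, and they are $v$-adically bounded. Put $x_i=t_i/t_{i_0}$ for $i\in B'$. By \eqref{gapineq},
\begin{equation}\label{small}
\Bigl|\sum_{i\in B'}c_ix_i\Bigr|_v\ll\exp(-\eta T).
\end{equation}

This is absurd if $|B'|=1$. Otherwise apply the Subspace Theorem with the coordinate forms at all places of $\cP$, except that at $v$ we replace $X_{i_0}$ by $\sum c_iX_i$. The $x_i$ are $\cP$-units and $x_{i_0}=1$, so the double product equals the left side of \eqref{small}. Also, the vector $(x_i)$ has height at most $dT$. Hence infinitely many terms of the sequence satisfy one nontrivial linear relation among the $t_i$ with $i\in B'$. They then lie in a proper flat of $1+S_k$, contrary to the choice of the sequence.
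\end{proof}

\section{Proofs of our main results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}
We keep $m$ and $Z_c$ as in Section~\ref{red}, and use Lemma~\ref{linear}.

\textbf{(i) implies (ii$'$).}
Suppose that $x\in c$, that $F$ is elementary, and that $x(1+F)\subset Z_c$. Let $\Phi_1,\dots,\Phi_r$ generate the semigroup $M$ of Proposition~\ref{fill}. Apply (i) to the tuple $(x,\Phi_1,\dots,\Phi_r)$ and set the first exponent equal to $1$. Since $xM\subset c$, equation \eqref{class} shows that $\{n:x\Phi^n\in Z_c\}$ is a finite union of sets $u+(H\cap\N^r)$.

By Lemma~\ref{span}, the image of such a set under $n\mapsto\Phi^n$ is dense in a flat $\Phi^u(1+A)$, with $A$ a subalgebra. Thus $x\Phi^u(1+A)\subset Z_c$. The finitely many flats $\Phi^u(1+A)$ cover $M\cap(1+F)$, so one of them contains $1+F$. That flat contains $1$, so it equals $1+A$. Therefore $F^+\subset A$, and $x(1+F^+)\subset Z_c$.

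\textbf{(ii$'$) implies (i).}
Let $\Phi_1,\dots,\Phi_r\in R$. Choose $a\ge\dim\cA$ and $b\ge1$ with $\Phi_i^{a+b}\equiv\Phi_i^a\pmod{mR}$ for all $i$, and fix a box $u+b\N^J$. Put $x_0=\Phi^u$, and let $c$ be its class.

Let $\epsilon$ be the sum of the identities of those local factors of $\cA$ in which all $\Phi_i$ with $i\in J$ are invertible. Then $x_0=x_0\epsilon$. The elements $\Psi_i=\epsilon\Phi_i^b+1-\epsilon$, for $i\in J$, are invertible and integral over $\Z$. They satisfy
\[
\Phi^{u+bn}=x_0\Psi^n\in c\qquad(n\in\N^J).
\]
Let $Z=\{z\in\cA:x_0z\in Z_c\}$, which is a finite union of flats. By \eqref{class}, we must show that $\{n\in\N^J:\Psi^n\in Z\}\in\CC$.

For a subalgebra $A$ and an invertible $x$, the set $\{n\in\Z^J:\Psi^n\in x(1+A)\}$ is empty or a coset of a subgroup, by Lemma~\ref{span}(a). So it suffices to cover the $\Psi^n$ lying in $Z$ by finitely many flats $x(1+A)\subset Z$ of this form. It is enough to find one such flat containing $\Omega$, whenever $\Omega$ is a set of such $\Psi^n$ which is dense in its affine span.

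Fix $x_1\in\Omega$. By Lemma~\ref{toric}, the set $\pi(\Omega)$ is dense in $\pi(x_1)(1+S)$ for some subalgebra $S$. Let
\[
Z'=\{z\in Z:\pi(z)\in\pi(x_1)(1+S)\}.
\]
Let $Y$ be a maximal flat of $Z'$ containing $\Omega$, and put $W=Y-x_1$. For invertible $x\in Y$ we put $F_x=x^{-1}W$. Then $Y=x(1+F_x)$ and $\pi(F_x)=S$.

Call $x\in Y$ \emph{general} if it is invertible, satisfies $x_0x\in c$, and lies on no other maximal flat of $Z'$. The second condition holds on $x_1+(W\cap mR)$, so the general points are Zariski dense in $Y$. We claim that
\begin{equation}\label{closed}
\text{if $x$ is general and $F\subset F_x$ is elementary, then $F^+\subset F_x$.}
\end{equation}
Indeed, (ii$'$) applied to $x_0x$ gives $x(1+F^+)\subset Z$. As $\pi(F^+)\subset S$, this flat lies in $Z'$. It passes through $x$, so it lies in $Y$.

An idempotent $e\in S_k$ is admissible for $F_x$ exactly when $\pi$ maps $\{y\in Y_k:ey=0\}$ onto $\{t\in\pi(Y_k):et=0\}$. This condition does not depend on $x$. Let $S_1\subset S$ be either a field which is neither $\Q$ nor CM, or the rational subalgebra generated by the conjugates of such an idempotent. For general $x$, the space $F=F_x\cap(S_1+\nn)$ is elementary, with $\pi(F)=S_1$. By \eqref{closed} we get $S_1\subset F^+\subset F_x$, that is, $S_1x\subset W$. By density, $S_1Y\subset W$.

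Thus Proposition~\ref{gap} applies to $F_{x_1}$ and $x_1^{-1}\Omega$, and it gives $SY\subset W$. Now fix a general $x$. We have $S\subset F_x$ and $SF_x\subset F_x$. So $F_x=S\oplus I$, where $I=F_x\cap\nn$ and $SI\subset I$. Applying \eqref{closed} to $\Q\nu$ shows that $\nu^2\in I$ for each $\nu\in I$. Hence $I\cdot I\subset I$ by polarization. So $F_x$ is a subalgebra, and $Y=x(1+F_x)$ is the required flat. \qed

\subsection{Proof of Theorem~\ref{rings}}
By Theorem~\ref{main}, condition (i) holds for all $V$ and $\alpha$ if and only if $[F^+P]=[FP]$ for all $P$ and all elementary $F$. (For necessity, take $\alpha=P$ and $V=P+[FP]$.) By \eqref{iso}, this means that for each $X$ we have
\begin{equation}\label{test}
F^+uD=FuD\qquad\text{for all $u\in L_X(G)$ and all elementary $F$.}
\end{equation}
So the theorem follows from the next lemma. Write $L=L_X(G)$. Property (b) says that every $D$-line in $\nu L$ is $R$-stable.

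\begin{lemma}\label{local}
Condition \eqref{test} holds for a given $X$ if and only if $R_X$ is reduced or satisfies {\rm(a)} and {\rm(b)}.
\end{lemma}

\begin{proof}
We begin with the ``if'' direction. The image of an elementary subspace in $R_X\otimes\Q$ is elementary. Indeed, the image of a field is a copy of it or is zero. The image of an admissible idempotent $e$ is admissible, because a point killed by the image of $e$ has a preimage in $1+S_k$ killed by $e$: multiply any preimage by $1-e$. So we may assume that $\cA=R_X\otimes\Q$. If $\cA$ is reduced, then $F=\pi(F)=F^+$.

Otherwise $\cA=K\oplus\nn$, with $K$ equal to $\Q$ or imaginary quadratic, and $F$ is of type (II). Put $S=\pi(F)$ and $I=F\cap\nn$. We claim that $F\subset S+KI$.

This is clear if $S=0$. If $S=\Q$, then $e=1$, and admissibility gives $1\in F$, so $F=\Q+I$. Suppose that $S=K\ne\Q$. Then $e$ and its conjugate $e'=1-e$ are the two primitive idempotents. Lifting $t=0$ and $t=e'$ shows that $K_k\subset F_k+e'\nn_k$. So if $s+\nu\in F$, with $s\in K$ and $\nu\in\nn$, then $\nu\in I_k+e'\nn_k$. Hence $e\nu\in eI_k$, and by conjugation $e'\nu\in e'I_k$. Thus $\nu\in KI$, as claimed.

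By (b), the space $IuD$ is $\cA$-stable. The claim then shows that $FuD=SuD+IuD$, and that this space is stable under $F$. This proves \eqref{test}.

Conversely, assume \eqref{test} and suppose that $R_X$ is not reduced. Choose a local factor $\cA_1$ of $\cA$ and a nilpotent $\nu\in\cA_1$ with $\nu L\ne0$. Let $K\subset\cA_1$ be the coefficient field.

Suppose that the identity $e$ of another local factor acts nontrivially on $L$. Choose $u$ with $eu\ne0$ and $\nu u\ne0$, and take $F=\Q(e+\nu)$. Since $e\in F^+$, we get $eu\in(eu+\nu u)D$. This is impossible, because $\nu u\in(1-e)L$. So $R_X\otimes\Q$ is a quotient of $\cA_1$, and is local with residue field $K$.

If $K$ is neither $\Q$ nor imaginary quadratic, it has a subfield $K_0$ which is neither $\Q$ nor CM. As a $(K_0,D)$-bimodule, $L$ is semisimple. So it has a simple submodule $L_0=K_0uD$ with $\nu L_0\ne0$. Take $F=K_0(1+\nu)$. Since $K_0\subset F^+$, we get $L_0\subset(1+\nu)L_0$, and equality holds by dimension. Thus $\nu$ is a nonzero nilpotent endomorphism of $L_0$, contrary to Schur's lemma. This proves (a).

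Now let $\nu\in\nn$ be arbitrary. Taking $F=\Q\nu$ gives $\nu^2u\in\nu uD$ for all $u$. As $\nu$ is nilpotent, $\nu^2L=0$. By polarization, $\nn^2L=0$. This proves (b) if $K=\Q$.

If $K=\Q(\theta)$ is imaginary quadratic, then $F=K+\Q\nu$ is elementary. So for each $u$ we can write
\[
\theta\nu u=u\delta_1+\theta u\delta_2+\nu u\delta_3\qquad(\delta_i\in D).
\]
Applying $\nu$ gives $\nu u\delta_1+\theta\nu u\delta_2=0$. If $\nu u$ and $\theta\nu u$ were independent over $D$, we would get $\delta_1=\delta_2=0$ and then $\theta\nu u\in\nu uD$, a contradiction. So the line $\nu uD$ is stable under $K$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{subvar} and Corollary~\ref{groups}}
We first note that $\Aut(X)$ is finite if and only if every subfield of $D$ is $\Q$ or imaginary quadratic. This follows from Dirichlet's unit theorem and the finiteness of torsion subgroups of $\mathrm{GL}_n(\Z)$.

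Suppose that the maximal cosets in $V$ are tame. We verify condition (ii) of Theorem~\ref{main} for any commutative $R$. If $P+[FP]\subset V$, choose a maximal coset $P+H\subset V$ containing it. Put $L_0=L_X([P])$, so that $L_0\subset L_X(\widetilde H)$ and $FL_0\subset L_X(H)$. By \eqref{iso}, it suffices to prove that $F^+L_0\subset L_X(H)$ for each $X$.

This is clear under (T1). If (T2) holds and (T1) fails, then $L_0$ is $0$ or $L_X(H)$, so $FL_0\subset L_0$ and we are done. Under (T3), we show that Lemma~\ref{local} applies. If $R_X$ contains a nilpotent $\nu\ne0$, then it lies in the centralizer of $\nu$ in $M_2(D)$, which is isomorphic to $D[y]/(y^2)$. So $R_X\otimes\Q$ is local, and its residue field embeds in $D$; this gives (a). The image of any nonzero nilpotent of $R_X$ is a single $R_X$-stable line, which gives (b).

Now let $G$ be split, and let $C=\beta+H$ be a maximal coset in $V$ for which (T1), (T2) and (T3) all fail at $X$. Put $L=L_X(G)$ and $L_H=L_X(H)$, so that $0\ne L_H\ne L$. We view $\End_D(L)$ as a direct factor of $\End(G)\otimes\Q$. We will choose $\beta\in C$, and an elementary subspace $F\subset\End_D(L)$ of a commutative algebra, such that $L_0=L_X([\beta])$ satisfies
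\begin{equation}\label{escape}
FL_0\subset L_H\qquad\text{and}\qquad F^+L_0\not\subset L_H .
\end{equation}

This suffices. Let $R=\End(G)\cap(\Q+F^+)$, and let $P$ be the sum of $\beta$ and any torsion point of $H$. Then $P+[FP]\subset C$. If all return sets to $V$ were in $\CC$, Theorem~\ref{main} with $\alpha=P$ would give $P+[F^+\beta]\subset V$. These $P$ are Zariski dense in $C$, so $C+[F^+\beta]\subset V$. This contradicts the maximality of $C$.

Let $H'$ be a complement to $H$ up to isogeny, put $L'=L_X(H')$, and start with $\beta\in C\cap H'$. For independent $u,w,z\in L$, we consider maps $\nu$ with $u\mapsto w\mapsto z\mapsto0$ which vanish on a complement of their span. Each such $\nu$ is nilpotent, so $\Q\nu$ is elementary.

\textbf{Case 1: $L_0=0$.} Then $\dim L_H=\mu_X(\widetilde H)\ge2$. Add to $\beta$ a nontorsion point in the image of a homomorphism $X\to H$. Now $L_0=uD$ is a line in $L_H$. Choose $w\in L_H\setminus uD$ and $z\notin L_H$, and take $F=\Q\nu$.

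\textbf{Case 2: $L_0\ne0$ and $\dim L\ge3$.} Choose nonzero $u\in L_0\subset L'$ and $w\in L_H$. If $\dim L'\ge2$, choose $z\in L'\setminus uD$, and choose $\nu$ with $\nu L'=wD$. If $\dim L'=1$, choose $z=u+w'$ with $w'\in L_H\setminus wD$. In both cases $\nu L_0=wD$ and $\nu^2u=z\notin L_H$, so $F=\Q\nu$ works.

\textbf{Case 3: $L_0\ne0$ and $\dim L=2$.} Write $L_0=uD$ and $L_H=wD$. Since (T3) fails, $D$ contains a field $K_0$ which is neither $\Q$ nor CM. Let $K_0$ act on $L$ by scalar matrices in the basis $u,\,w-u$, and define $\nu$ by $u\mapsto w-u\mapsto0$. Then $\nu$ commutes with $K_0$, and $F=K_0(1+\nu)$ is elementary. We have $FL_0=wD$, while $u\in F^+L_0$.

This proves Theorem~\ref{subvar}. Under the hypothesis of Corollary~\ref{groups}, every coset is tame. If that hypothesis fails at $X$ and $G$ is split, take $V=\beta+H$, with $H$ isogenous to $X$ and $[\beta]=G$. This coset is not tame, which proves the corollary. \qed

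\subsection{Proof of Theorem~\ref{affine}}
Assume that all the images are division algebras. By \cite[Theorem~2]{Ii} we can write $\Phi_i(x)=\varphi_i(x)+\tau_i$ with $\varphi_i\in\End(G)$, and the $\varphi_i$ commute. Let $R=\Z[\varphi_1,\dots,\varphi_r]$. The $R$-module $\Gamma$ generated by $\alpha$ and the $\tau_i$ is a finitely generated group, and it is stable under the $\Phi_i$.

By Theorem~\ref{ML}, we may assume that $V=\beta+H$ is a coset with $\beta\in\Gamma$. Let $q$ kill the torsion of $\Gamma/(\Gamma\cap H)$. Then $\Phi^n(\alpha)\in V$ if and only if $\Phi^n(\alpha)-\beta$ lies both in $(\Gamma\cap H)+q\Gamma$ and in $H+G_{\rm tors}$. The first condition involves only the action on the finite set $\Gamma/q\Gamma$, so it defines a set in $\CC$. We study the second in $G(\bC)\otimes\Q$.

Each nonzero $R_X\otimes\Q$ is a field. So $\cA$ is a product of fields $K_l$, whose identities $\epsilon_l$ act on each $L_X(G)$ as $0$ or $1$. They therefore preserve $H(\bC)\otimes\Q$, and we may treat each $K_l$-vector space $\epsilon_l(G(\bC)\otimes\Q)$ separately. On this space the $\Phi_i$ are commuting affine maps with scalar linear parts.

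If all the scalars are $1$, our condition is a system of linear equations in $n$. Otherwise some $\Phi_i$ has a unique fixed point, which is then fixed by all the others. Our condition then says that $\epsilon_l\varphi^n$ lies in a given flat of $K_l$. For those $i$ with $\epsilon_l\varphi_i=0$, separate the cases $n_i=0$ and $n_i>0$. Then apply Theorem~\ref{ML} to the torus $(K_l\otimes\bC)^\times$. In each case we obtain a set in $\CC$.

For the converse, suppose first that $\End(G)$ contains $\nu\ne0$ with $\nu^2=0$. Choose $X$ and $u\in L_X(G)$ with $\nu u\ne0$. Choose a semiabelian subvariety $V=[P]$, with $P\in V$, such that $L_X(V)=uD$. Since $\nu u\notin uD$, no nonzero multiple of $\nu(P)$ lies in $V$. The maps $\Phi_1(x)=x+\nu(x)+P$ and $\Phi_2(x)=x-\nu(P)$ commute, and
\[
\Phi_1^n\Phi_2^j(0)=nP+\Bigl(\tbinom n2-j\Bigr)\nu(P).
\]
The return set is $\{(n,\binom n2):n\in\N\}$, which is not in $\CC$.

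If there is no such $\nu$, then $\End(G)\otimes\Q$ is a product of division algebras. Suppose that its image at some $X$ with $G_X\ne0$ is not a division algebra. Then there are an idempotent $\epsilon$ and a vector $u\in L_X(G)$ with $\epsilon u\ne0$ and $(1-\epsilon)u\ne0$. Choose $V$ and $P$ as before, and $q\ge1$ with $q\epsilon\in\End(G)$. No nonzero multiple of $P'=(q\epsilon)(P)$ lies in $V$.

Adapting an example from the introduction of \cite{GTZ}, let $\Phi_1$ be translation by $P'$, let $\Phi_2=1+q(1-\epsilon)$, and let $\alpha=qP-P'$. These maps commute, and $\Phi_1^n\Phi_2^j(\alpha)\equiv(n-(q+1)^j)P'$ modulo $V$. The return set is $\{((q+1)^j,j):j\in\N\}$, which is not in $\CC$.

Finally, for split $G$ the image at $X$ is the full matrix algebra $M_{\mu_X(G)}(D)$, which gives the last assertion. \qed

\section{Counterexamples}\label{examples}

We end with explicit instances of two obstructions which do not occur on $\Gm^3$.

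\subsection{The square of an abelian surface}
Let $X$ be an abelian surface with $\End(X)=\Z[\theta]$, where $\theta^2=\theta+1$, and let $Q\in X$ be a nontorsion point. On $G=X^2$ consider the commuting automorphisms
\[
\Phi_1=\theta^{-1},\qquad\Phi_2(x,y)=(x+y,y),\qquad\Phi_3(x,y)=(x+\theta y,y).
\]
Take $\alpha=(0,Q)$ and $V=\{Q\}\times X$. Then $\Phi^n(\alpha)\in V$ if and only if $n_2+n_3\theta=\theta^{n_1}$. So $E$ consists of the triples $(n,F_{n-1},F_n)$, where the $F_n$ are the Fibonacci numbers, and $E\notin\CC$. By Corollary~\ref{groups}, there is no such example on the square of an abelian variety whose endomorphism ring is $\Z$.

\subsection{The property depends on the action}
Let $R=\Z[i][\nu]/(\nu^2)$. On the square of an elliptic curve with multiplication by $\Z[i]$, all return sets for tuples in $R$ lie in $\CC$. Now let $R$ act on $R\otimes_\Z\Gm\cong\Gm^4$, where property (b) of Theorem~\ref{rings} fails. Take
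\[
\Phi_1=2+i,\qquad\Phi_2=1+\nu,\qquad\Phi_3=1+i\nu,\qquad\alpha=1\otimes2,
\]
and let $V$ be the subtorus on which the coordinate of $i\nu$ is trivial. Then $n\in E$ if and only if $(2+i)^{n_1}(n_2+in_3)$ is real. The slices of $E$ with $n_1$ fixed include rays in infinitely many directions, which cannot happen for a set in $\CC$.

\end{document}
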